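\documentclass[a4paper,10pt]{amsart}
\usepackage{mathptmx}
\usepackage{amsfonts,amssymb,amsmath}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{statement}[theorem]{}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Primitive linear groups with Cohen--Macaulay invariant rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finite primitive linear groups of dimension at least $11$ and of order divisible by the characteristic $p$ whose invariant rings are Cohen--Macaulay, apart from finitely many groups up to scalars. They are the normalizing extensions of the classical groups on their natural modules, two families built from alternating and symmetric groups, and one family with Sylow subgroup of order $p$. In characteristic $2$ no groups are left undecided. We also show that no simple group of exceptional Lie type has Cohen--Macaulay invariants on a non-trivial irreducible module in its own characteristic.
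\end{abstract}

\maketitle

\tableofcontents

\section{Strategy for deciding the Cohen--Macaulay property}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $V$ be a $k$-space of dimension $n$, and put $S=k[V]$. We call a finite group $G\le GL(V)$ \emph{CM} if $S^G$ is Cohen--Macaulay. A \emph{stabilizer} in $G$ always means the pointwise stabilizer $G_W$ of a subspace $W$. We write $c(g)$ for the rank of $g-1$, and call $g$ a \emph{bireflection} if $c(g)\le2$. Two known facts allow us to change the group.

\begin{statement}\label{updown}
\begin{enumerate}
\item Every stabilizer in a CM group is CM \cite{loci}.
\item A group with a CM subgroup of index prime to $p$ is CM, since the relative transfer splits the inclusion of invariant rings.
\end{enumerate}
\end{statement}

Our plan for a primitive CM group $G$ has three parts.
\begin{itemize}
\item Pass to a stabilizer which is minimal among those of order divisible by $p$. Its structure is very restricted, and its cohomology bounds $c(\sigma)$ for its elements $\sigma$ of order $p$.
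\item Compare this bound with the action of $\sigma$ on the generalized Fitting subgroup. Only a few infinite families survive.
\item Decide each surviving family by a direct calculation.
\end{itemize}
Several of the calculations rest on the following form of an argument of Kemper \cite{kemper99}.

\begin{proposition}\label{local}
Let $G$ be CM. If $\alpha\in H^1(G,S)$ restricts to zero on every stabilizer whose fixed space has codimension at most $2$, then $\alpha=0$.
\end{proposition}
\begin{proof}
If $\alpha$ vanishes on $G_v$ then it is annihilated by $\Tr_{G_v}^G(S^{G_v})$, which contains an element not vanishing at $v$. So the annihilator of $\alpha$ contains elements $a_1,a_2,a_3$ which form a regular sequence in $S^G$ and in $S$. Regard $\alpha$ as a cocycle and write $a_i\alpha=\delta b_i$. The elements $u_{ij}=a_ib_j-a_jb_i$ are invariant and $a_1u_{23}-a_2u_{13}+a_3u_{12}=0$. Hence $u_{12}=a_1r_2-a_2r_1$ with $r_i\in S^G$. Now $a_1(b_2-r_2)=a_2(b_1-r_1)$, so $b_1-r_1=a_1b$ for some $b\in S$, and $\alpha=\delta b$.
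\end{proof}

Applied to homomorphisms $G\to\F_p\subset S$, this gives Kemper's theorem on bireflections.

\begin{corollary}\label{biref}
A CM group with a quotient of order $p$ contains a bireflection of order $p$. A CM $p$-group is generated by bireflections.
\end{corollary}

\section{Introduction}

Kropholler, Mohseni Rajaei and Segal \cite{krs} calculated the invariants of the orthogonal groups over $\F_2$ and found them to be complete intersections, and so Cohen--Macaulay. Similar calculations exist for the linear and symplectic groups (Dickson, and Carlisle and Kropholler; see \cite{benson}), the unitary groups \cite{chujow}, and the orthogonal groups of $+$type in odd characteristic \cite{csw}. It is natural to ask how far this good behaviour extends. Does it continue to the exceptional groups, to other simple groups, or to other irreducible modules?

Groups of order prime to $p$ are always CM \cite{he}. For the others no group theoretic criterion is known, and Kemper \cite{lease} lists the search for one among the ``holy grails'' of the subject. In this paper we give a classification for primitive groups. It shows that the classical groups have very few companions.

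The results are stated in \S\ref{results}. The commutative algebra occupies \S\S\ref{tight}--\ref{two} and the group theory occupies the rest.

\section{Definitions and quoted results}

\begin{definition}
A group $G\le GL(V)$ is \emph{primitive} if it is irreducible and permutes the summands of no proper direct sum decomposition of $V$. A \emph{classical group} is one of $SL_r(q)$, $Sp_r(q)$, $SU_r(q)$, $\Omega^\epsilon_r(q)$, with $q$ a power of $p$, acting irreducibly on its natural module $k^r$. We write $D_m$ for the non-trivial composition factor of the permutation module $k^m$ of $S_m$. Its dimension is $m-2$ if $p$ divides $m$, and $m-1$ otherwise.
\end{definition}

A \emph{component} of $G$ is a quasi-simple subnormal subgroup. We recall the standard consequences of Clifford's theorem for primitive $G$. Normal subgroups and components act homogeneously, abelian normal subgroups are scalar, and $O_p(G)=1$. There are at most $\log_2n$ components. If $F$ is the Fitting subgroup then $F/Z(G)$ is abelian of order at most $n^2$, and every non-scalar $y\in F$ is conjugate to $\zeta y$ for some scalar $\zeta\ne1$.

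Throughout, \emph{large} means larger than a suitable absolute constant, and the constants implied by $O(\ )$ are absolute. In particular they do not depend on $p$. We use the classification of finite simple groups, the fact that these groups have two generators, Steinberg's tensor product theorem, and the following results.

\begin{statement}\label{gs}
\textup{(Guralnick and Saxl \cite[Theorem 7.1]{gs}.)} Let $G$ be primitive with $n\ge11$, and suppose that $G$ preserves no tensor decomposition of $V$, even up to permutation of the factors. If $G$ contains a non-trivial bireflection then it has a normal subgroup which is a classical group on $V$, or which is $A_m$ with $V=D_m$.
\end{statement}

\begin{statement}\label{kantor}
\textup{(Kantor \cite{kantor}, Wagner, Zalesskii and Serezhkin; see the introduction of \cite{eberhard}.)} A finite irreducible subgroup of $GL_r(k)$, $r\ge6$, generated by transvections is $SL_r(q)$, $Sp_r(q)$ or $SU_r(q)$, unless $p=2$ and it is $O_r^\pm(q)$, or $S_m$ on $D_m$, or a monomial group $C_a^{r-1}\rtimes S_r$ with $a>1$ odd, or $3\cdot PSU_4(3).2$ with $r=6$.
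\end{statement}

\begin{statement}\label{ls}
\textup{(Liebeck and Shalev \cite{ls}.)} If $\mathcal C$ is a normal subset of a non-abelian finite simple group $L$ and $|\mathcal C|>1$, then every element of $L$ is a product of $O(\log|L|/\log|\mathcal C|)$ elements of $\mathcal C$.
\end{statement}

\begin{statement}\label{degrees}
\textup{(Landazuri and Seitz, James, Wagner; see \cite[\S5.3]{kl}.)} Suppose that a simple group $L$ has a non-trivial irreducible projective representation of degree $r$ over $k$. If $L$ is of Lie type in a characteristic other than $p$ then $\log|L|=O((\log r)^2)$. If $L=A_m$ with $m$ large then the representation is $D_m$ or $r\ge m(m-5)/4$.
\end{statement}

\begin{statement}\label{parabolic}
\textup{(See \cite{cks,abs}.)} Let $L$ be a simple group of Lie type in odd characteristic $p$, other than $PSL_r(q)$ and ${}^2G_2(3)'$. Then $L$ has a maximal parabolic subgroup $P$ such that $Q=O_p(P)$ is non-abelian and $P$ acts irreducibly on $Q/Z(Q)\Phi(Q)$.
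\end{statement}

Here $\Phi$ denotes the Frattini subgroup. One takes $P$ to be the normalizer of a long root subgroup, or a Borel subgroup when the rank is one.

\section{Statement of Results for the Primitive Groups}\label{results}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $G\le GL(V)$ be a finite primitive group of order divisible by $p$, with $\dim V\ge11$ and $|G:Z(G)|>C$. Then $S^G$ is Cohen--Macaulay if and only if one of the following holds.
\begin{enumerate}
\item $G$ has a normal subgroup which is a classical group with natural module $V$.
\item $V=D_m$ with $p\nmid m$, and $A_m$ is a normal subgroup of $G$.
\item $V=D_m\otimes k^2$ with $p\nmid m$, and $S_m\otimes1$ is a normal subgroup of $G$ of index prime to $p$.
\item $G$ has a normal subgroup $L$ of index prime to $p$, and $V$ is the sum of $d$ copies of an irreducible $L$-module of dimension $p-b$. Either $L$ is the image of $SL_2(p)$ on binary forms of degree $p-1-b$, or $L=A_p$ acts on $D_p$ and $b=2$. Moreover
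$$d\bigl(p-1+b(b-1)\bigr)\le2e,$$
where $pe$ is the order of the stabilizer in $G$ of the fixed space of an element of order $p$.
\end{enumerate}
\end{theorem}

The condition on $|G:Z(G)|$ excludes only finitely many groups modulo scalars, in all characteristics together. It holds automatically if $\dim V$ is large or if $p$ is large.

In (iv) the number $e$ divides $p-1$, so $d\le2$. This family contains $PSL_2(p)$ on its Steinberg module. It also contains the group generated by $GL_2(p)$ and the scalars $\F_p^*$ on binary forms of degree $p-1-b$ precisely when $b(b-1)\le p-1$.

For $p=2$ the constant is not needed.

\begin{theorem}\label{char2}
Let $p=2$ and let $G\le GL(V)$ be a finite primitive group of even order with $\dim V\ge11$. Then $S^G$ is Cohen--Macaulay if and only if $G$ has a normal subgroup which is a classical group with natural module $V$, or which is $A_m$ with $m$ odd and $V=D_m$.
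\end{theorem}

The next two theorems show that the Cohen--Macaulay property of the classical invariant rings is lost on passing to exceptional groups or to two vectors.

\begin{theorem}\label{exceptional}
Let $L\le GL(V)$ be irreducible and quasi-simple. Suppose that $L/Z(L)$ is one of the simple groups ${}^2B_2(q)$, ${}^2G_2(q)$, $G_2(q)$, ${}^3D_4(q)$, ${}^2F_4(q)$, $F_4(q)$, ${}^2E_6(q)$, $E_6(q)$, $E_7(q)$, $E_8(q)$, with $q$ a power of $p$. Then $S^L$ is not Cohen--Macaulay.
\end{theorem}

\begin{theorem}\label{twovectors}
Let $G\le GL(V_1)$ be a finite group with a normal subgroup which is a classical group on $V_1$. If $\dim V_1\ge6$ then $k[V_1\oplus V_1]^G$ is not Cohen--Macaulay. When the classical group is $SL_r(q)$ it is enough that $r\ge4$ and $(r,q)\ne(4,2)$.
\end{theorem}

We have not computed $C$, and we do not classify the primitive CM groups of dimension less than $11$.

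\section{Connection with work of Kemper and others}

Kemper and Malle \cite{km} classified the irreducible groups with polynomial invariant ring. There one starts from the fact that the group is generated by reflections. For complete intersections one has generation by bireflections, by a theorem of Kac and Watanabe. No such fact is available for CM groups: the groups in Theorem \ref{main}(iv) have no bireflections of order $p$ at all.

The cohomological approach to depth is due to Ellingsrud and Skjelbred \cite{es}. It was developed by Kemper \cite{kemper99,depth,loci}, by Lorenz and Pathak \cite{lp}, and by Gordeev and Kemper \cite{gk}. Proposition \ref{structure}(ii) below is an instance of their method. Kemper \cite{kemper99} showed that $S_m$ on $D_m$ fails to be CM when $p\ge5$ divides $m>5$. In \cite{depth}, with an appendix by Magaard, he found the depth for many representations of rank one groups in defining characteristic. This overlaps with Theorem \ref{exceptional} for the Suzuki and small Ree groups. Hughes and Kemper \cite{hk} gave a method for computing the depth when $p^2\nmid|G|$, and applied it to $GL_2(p)$. Individual members of family (iv) can be treated in that way.

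Lemma \ref{three} is a variant of the three copies theorems of \cite{cghsw,kemper99}. Shank and Wehlau \cite{sw} showed that for odd $p$ the unitriangular subgroup of $GL_3(p)$ is not CM on two vectors. Such a result does not pass to the whole group. Indeed $S_m$ on two copies of $k^m$ is always CM, by a theorem of Reiner which is contained in that of Blum-Smith and Marques \cite{bm}. This accounts for family (iii).

The fact that the classical groups are CM is not the point of this paper. We include a short proof in \S\ref{one} so that all types are covered. Its induction uses the hook subgroups of Campbell, Shank and Wehlau \cite{csw}.

\section{How to understand a minimal stabilizer}\label{tight}

\begin{definition}
A finite group $H\le GL(V)$ is \emph{tight} if $p$ divides $|H|$ and every element of order $p$ in $H$ has fixed space $V^H$. Its \emph{codimension} is the codimension of $V^H$.
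\end{definition}

Suppose that $H$ is minimal among the stabilizers in $G$ of order divisible by $p$. If $\sigma\in H$ has order $p$ then the stabilizer of $V^\sigma$ lies in $H$, so it equals $H$. Thus $H$ is tight. By \ref{updown}, \emph{every CM group of order divisible by $p$ has a tight CM subgroup}.

\begin{lemma}\label{frattini}
If $X\le GL(V)$ is a non-trivial $p$-group then $V^{\Phi(X)}\ne V^X$.
\end{lemma}
\begin{proof}
Let $V'$ be the inverse image of $(V/V^X)^X$, so that $V'\ne V^X$. The group $X$ acts on $V'$ through the elementary abelian group $\Hom(V'/V^X,V^X)$.
\end{proof}

\begin{proposition}\label{structure}
Let $H$ be tight of codimension $c$, with Sylow $p$-subgroup $E$.
\begin{enumerate}
\item $E$ is elementary abelian and $N_H(E)=E\rtimes T$, where $T$ acts freely on $E\setminus\{1\}$. For $i>0$ we have $H^i(H,S)=H^i(E,S)^T$.
\item $H$ is CM if and only if $H^i(H,S)=0$ for $0<i<c-1$.
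\item If $H$ is CM then $c\le2|T|+1$.
\item A representation of $ET$ in characteristic other than $p$ which is non-trivial on $E$ has degree at least $|T|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $W=V^H$.

(i) Every non-trivial subgroup of $E$ has fixed space $W$, so $\Phi(E)=1$ by Lemma \ref{frattini}. Suppose that a $p'$-element $t\in H$ commutes with $1\ne\sigma\in E$. Then $(t-1)V$ is $\sigma$-stable and meets $V^\sigma=W$ trivially, so $t=1$. Hence $C_H(\sigma)=E$. It follows that $T$ acts freely and that distinct conjugates of $E$ meet trivially. The last fact gives the formula for cohomology.

(ii) Let $\mathfrak a\subset S^H$ be the ideal of the image of $W$, and let $U=V\setminus W$. Points of $U$ have stabilizers of order prime to $p$. So $U/H$ is Cohen--Macaulay and there is a spectral sequence
$$H^i(H,H^j(U,\mathcal O))\Rightarrow H^{i+j}(U/H,\mathcal O).$$
For $c\ge2$ we have $H^0(U,\mathcal O)=S$ and $H^j(U,\mathcal O)=0$ for $0<j<c-1$. Therefore
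$$H^i(H,S)\cong H^i(U/H,\mathcal O)\cong H^{i+1}_{\mathfrak a}(S^H)\qquad(0<i<c-1).$$
These groups vanish if $H$ is CM, because $\mathfrak a$ has height $c$. Conversely, if they vanish then the normal ring $S^H$ is Cohen--Macaulay at $\mathfrak a$, and so at the image of some point of $W$. Translations by $W$ commute with $H$, so the same holds at every point of $W$.

(iii) Let $0\ne\chi\in\Hom(E,\F_p)$. The product of the Bocksteins of the $T$-conjugates of $\chi$ is a non-zero element of $H^{2|T|}(E,k)^T$, and $k$ is a direct summand of $S$.

(iv) The group $T$ permutes the non-trivial characters of $E$ freely.
\end{proof}

We keep the letters $E$, $T$ and $c$ whenever a tight group is under discussion.

\begin{lemma}\label{three}
Let $p$ be odd. Suppose that $H\le GL(V_1)$ fixes a hyperplane pointwise and has order divisible by $p$. Then $H$ is not CM on $V_1^d$ for $d\ge3$.
\end{lemma}
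\begin{proof}
Here $H$ is tight of codimension $d$. Let the linear form $x$ define the hyperplane. Choose $1\ne\sigma\in E$ and a $T$-invariant linear form $y$ moved by $\sigma$. Write $\tau y-y=t(\tau)x$ for $\tau\in E$, and use primes for the second copy of $V_1$. Then $\tau\mapsto t(\tau)(xy'-x'y)$ is a $T$-invariant cocycle. Restrict it to $\langle\sigma\rangle$ and to two copies of a $\sigma$-stable plane with coordinates $x,y$. There the image of $\sigma-1$ on bilinear forms is spanned by $xx'$ and $xy'+x'y$. So the cocycle is not a coboundary, and $H^1(H,S)\ne0$.
\end{proof}

\begin{proposition}\label{even}
If $p=2$ then a tight CM group has codimension at most $2$.
\end{proposition}
\begin{proof}
Suppose that $c\ge3$. We must show that $H^1(E,S)^T\ne0$. This is clear if $T=1$, so assume that $T\ne1$. Write $V=W\oplus X$ with $W=V^H$ and $X$ stable under $T$. An involution $\sigma$ satisfies $(\sigma-1)V\subseteq V^\sigma=W$. So $\sigma\mapsto\sigma-1$ identifies $E$ with an additive subgroup of $\Hom(X,W)$ whose non-zero elements are injective. We use this identification from now on.

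A Frobenius complement of odd order has cyclic Sylow subgroups, so $T$ has a cyclic normal subgroup $\langle\gamma\rangle$ which is its own centralizer. If $0\ne x\in X$ and $\gamma x=\lambda^{-1}x$, then $\sigma\mapsto\sigma x$ embeds $E$ in $W$ and turns conjugation by $\gamma$ into multiplication by $\lambda$. Therefore $\gamma$ generates a field $\F_s$ of endomorphisms of $E$, with $s=2^f$ and $f\ge2$. Moreover
$$X=\bigoplus_{j\in\mathbb Z/f}X_j,\qquad(\mu\sigma)x=\mu^{2^j}\sigma x\quad(\mu\in\F_s,\ x\in X_j).$$
Let $\F_s^*$ act on $V$ so that the coordinates on $X_j$ have weight $2^j$ and those on $W$ have weight $0$. This group contains $\gamma$, normalizes $E$, and is normalized by $T$. The quotient $T/\langle\gamma\rangle$ acts faithfully on $\F_s$, and so shifts the indices $j$ freely.

Since $\dim X\ge3$, we can shift the numbering and find independent vectors $x_1\in X_0$ and $x_2\in X_j$ with $0\le j\le f-2$. Indeed, either some $X_i$ has dimension at least two, or three of the $X_i$ are non-zero and we take two consecutive ones. Extend $x_1,x_2$ to a basis of weight vectors, with coordinates $z_1,z_2,\dots$. Choose a non-zero additive map $\chi:E\to k$ with $\chi(\mu\sigma)=\mu^{2^{j+1}}\chi(\sigma)$. Then
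$$\sigma\mapsto\chi(\sigma)z_1^{2^j}z_2$$
is an $\F_s^*$-invariant cocycle. Let $\phi$ be the sum of its conjugates under $T/\langle\gamma\rangle$. These conjugates take values of different weights, so the coefficient of $z_1^{2^j}z_2$ in $\phi(\sigma)$ is still $\chi(\sigma)$.

Suppose that $\phi=\delta g$. By averaging we may assume that $g$ is $\F_s^*$-invariant. Fix $\sigma$ with $\chi(\sigma)\ne0$, and restrict to the subspace with basis $x_1,x_2,\sigma x_1,\sigma x_2$ and coordinates $z_1,z_2,y_1,y_2$. Give these coordinates the integer weights $1,2^j,0,0$. Then $g=g_0(y_1,y_2)$ modulo terms of weight at least $s-1$, and modulo such terms
$$g_0(y_1+z_1,y_2+z_2)-g_0(y_1,y_2)\equiv\phi(\sigma).$$
Note that $2^{j+1}<s-1$. As $\phi(\sigma)$ is a form in $z_1,z_2$ of degree at least $2$, the coefficient of $z_2$ gives $\partial g_0/\partial y_2=0$. But then the left side involves only even powers of $z_2$, whereas $\phi(\sigma)$ involves $z_1^{2^j}z_2$. This is a contradiction.
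\end{proof}

\section{How to understand the affine groups}

In this section $p$ is odd and $q=p^f$. For $a\le p-1$ let $P_a$ be the space of polynomials of degree at most $a$ in a variable $z$. Let $T\le\F_q^*$ have order $e$. The group $H=E\rtimes T$, with $E=\F_q$, acts on $P_a$ by affine substitutions. For $a\ge1$ it is tight on $V=P_a^d$, of codimension $c=ad$.

\begin{proposition}\label{affine}
Let $a\ge1$ and $\dim V\ge11$, and put $b=p-1-a$. Then $H$ is CM if and only if $q=p$ and $d(p-1+b(b-1))\le2e$.
\end{proposition}

Note that $c\ge6$. Let $f_j\in P_a^*$ be the coefficient of $z^j$. We number the characters of $T$ modulo $e$ so that $f_j$ has weight $j$. Write $[t]\in E$ for translation by $t$, and put
$$u_i=-\sum_{t\ne0}t^{-p^i}[t]\qquad(0\le i<f).$$
Then $kE=k[u_0,\dots,u_{f-1}]/(u_i^p)$ and $u_i$ raises weights by $p^i$. If $[t]$ acts on a module as a polynomial in $t$ of degree less than $q-1$, then $u_i$ acts as the coefficient of $t^{p^i}$.

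Tensoring the periodic resolutions of the factors of $kE$, we find that $H^*(E,M)$ is computed by a complex $\bigoplus_{\nu\in\mathbb N^f}M\varepsilon_\nu$. The part of the differential which raises $\nu_i$ by one is $\pm u_i$ for even $\nu_i$ and $\pm u_i^{p-1}$ for odd $\nu_i$. The weight of $\varepsilon_\nu$ is $-\sum p^iw(\nu_i)$, where $w(2j)=jp$ and $w(2j+1)=jp+1$.

\begin{proof}[Proof when $q>p$]
For $a=1$ use Lemma \ref{three}. Let $a\ge2$. By \ref{updown}(ii) we may take $T=\F_q^*$. The module $M=\Sym^2(P_a^*)$ is a summand of $S$, and it suffices to show that $H^3(E,M)^T\ne0$.

The weight spaces of $M$ are $M_0,\dots,M_{2a}$, with $\dim M_j=\dim M_{2a-j}=\lfloor j/2\rfloor+1$ for $j\le a$. On $M$ we have $u_1^2=0$, and $u_i=0$ for $i\ge2$. In particular $u_{f-1}^{p-1}=0$. So raising $\nu_{f-1}$ by two embeds the complex in itself as a direct summand. This map raises degree by $2$ and lowers weight by $q\equiv1$. It is therefore enough to find a non-zero class of weight $1$ in $H^1(E,M)$.

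A pair $(m_0,m_1)\in M_2\oplus M_{p+1}$ gives a cocycle of weight $1$ if $u_0^{p-1}m_0=0$ and $u_1m_0=u_0m_1$. The coboundaries of weight $1$ are the multiples of $\delta(f_0f_1)$, whose first entry is $f_1^2+2f_0f_2\ne0$. If $2a\le p$ then every pair $(m_0,0)$ is a cocycle, and $\dim M_2=2$. If $2a\ge p+1$ then $\dim M_{p+1}>\dim M_{p+2}$, so there is a non-zero cocycle $(0,m_1)$. In both cases we have the required class.
\end{proof}

Now let $q=p$. Indecomposable $kH$-modules are uniserial, and the complex gives the following.

\begin{statement}\label{uniserial}
Let $M$ be uniserial of dimension less than $p$, with top of weight $j$ and socle of weight $j'$, and let $i\ge1$. Then $H^{2i-1}(H,M)\ne0$ exactly when $i\equiv j\pmod e$, and $H^{2i}(H,M)\ne0$ exactly when $i\equiv j'\pmod e$.
\end{statement}

Up to a character, $P_a^*$ is the restriction of the simple $GL_2$-module $\Sym^a(k^2)$. So the Clebsch--Gordan rule in characteristic $p$ applies. For $\max(0,a-b+1)\le i\le a$, it gives a uniserial summand of $P_a^*\otimes P_a^*$ of dimension $2a-2i+1<p$ with top of weight $i$. This summand lies in the symmetric square when $i$ is even. Hence:

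\begin{statement}\label{cg}
If $\max(1,a-b+1)\le i\le a$, and either $d\ge2$ or $i$ is even, then $H^{2i-1}(H,S)\ne0$.
\end{statement}

Finally, $P_{p-1}$ is the permutation module on $\F_p$. So $\Sigma=k[P_{p-1}^d]$ is a sum of trivial and projective modules, and is projective in degrees $1,\dots,p-1$. The kernel $B$ of $P_{p-1}^*\to P_a^*$ is uniserial with weights $-(b-1),\dots,0$. The Koszul complex $\Lambda^\bullet(B^d)\otimes\Sigma$ is a resolution of $S$.

\begin{proof}[Proof when $q=p$]
Each weight $-w$ of $\Lambda^j(B^d)$ satisfies
$$2w+j\le d\bigl(1+3+\dots+(2b-1)\bigr)=db^2.$$
By \ref{uniserial}, a composition factor of weight $-w$ has no cohomology in positive degrees below $2(e-w)-1$. So if $0<i<2e-1-db^2$ then $H^{i+j}(H,\Lambda^j(B^d)\otimes\Sigma)=0$ for every $j$, and $H^i(H,S)=0$. The stated inequality says that $2e-1-db^2\ge c-1$. It therefore implies that $H$ is CM.

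Conversely let $H$ be CM. Since $H^{2e-1}(H,k)\ne0$ we have $c\le2e$, and so $p\ge5$. If $b=0$ this is the desired inequality. If $b=1$ it reads $d(p-2)\le2e$. This gives $d(p-1)\le2e$, by parity when $d=1$, and because it forces $d=2$ and $e=p-1$ otherwise.

Suppose then that $b\ge2$. If $d\ge2$ we take $i=\max(1,a-b+1)$ in \ref{cg}. Then $2i-1\le\max(1,2a-3)<c-1$, a contradiction. So $d=1$ and $c=a\ge10$. Put
$$i_j=2e-1-j(2b-j)\qquad(0\le j\le b).$$
We claim that \emph{if $i_j>0$ then $i_j\ge a-1$}. We know this for $j=0$. For $j\ge1$ the middle terms of the Koszul complex in degree $j$ are projective, so
$$H^{i_j}(H,\Sym^jP_a^*)\cong H^{i_j+j}(H,\Lambda^jB).$$
From $i_j>0$ we get $j(b-j)<e\le p-1$. So the $SL_2$-module $\Lambda^j\Sym^{b-1}(k^2)$, of highest weight $j(b-j)\le p-2$, is semisimple. Thus $\Lambda^jB$ has a non-projective uniserial summand with top of weight $-w$, where $2w=j(2b-j-1)$. As $i_j+j=2(e-w)-1$, the displayed group is non-zero by \ref{uniserial}. The claim follows.

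It remains to show that every $i_j$ is positive, since $i_b\ge a-1$ is the desired inequality. Note that $i_{j-1}-i_j=2b-2j+1$.

First let $e=p-1=a+b$. Apply \ref{cg} to the even number $i=\max(2,a-b+2)$. We get $2i-1\ge a-1\ge9$, so $i=a-b+2$ and $2a-2b+3\ge a-1$. Thus $a\ge2b-4$. Equality would give $p=3b-3$, so in fact $a\ge2b-3$. Now $i_1=2a$ and $i_2=2a-2b+3$ are positive. For $j\ge3$, induction and the claim give $i_j\ge(a-1)-(2b-5)>0$.

For general $e$, the group $\F_p\rtimes\F_p^*$ is CM by \ref{updown}(ii). The case just treated gives $a\ge b^2-2b$. With $a\ge10$ this implies $a\ge2b+1$. Induction from $j=0$ now gives $i_j\ge(a-1)-(2b-1)>0$.
\end{proof}

\section{The classical groups on one vector}\label{one}

\begin{proposition}\label{classical}
A finite group with a normal subgroup which is a classical group on $V$ is CM.
\end{proposition}
\begin{proof}
The normalizer of a classical group $L$ is generated by scalars and the group of similarities (all of $GL_n(q)$ in the linear case). For $SL_n(q)$ the result follows from Dickson's theorem and \ref{updown}(ii). In the other cases a Sylow $p$-subgroup of our group is a Sylow subgroup of the isometry group or, for orthogonal groups with $p=2$, possibly of the kernel of the Dickson invariant. We show by induction that these Sylow subgroups are CM. For $n\le2$ this follows from normality.

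Let $n\ge3$. The form is defined over $\F_s$, where $s=q^2$ in the unitary case and $s=q$ otherwise. Let $F$ be the $s$-th power map on $V$. Split off a rational hyperbolic plane, and write $v=(x,v',y)$ with $v'\in V'$ and $\dim V'=r=n-2$. Our Sylow subgroup has the form $Q\rtimes P'$, where $P'$ is the corresponding Sylow subgroup for $V'$. The group $Q$ fixes $x$ and induces all the translations $v'\mapsto v'+xa$ with $a\in V'(\F_s)$. The kernel of this action has order $z$, where $z=1$ in the orthogonal case and $z=q$ otherwise.

Let $\beta$ be the bilinear or Hermitian form. Put $\xi_i=\beta(v,F^{i+1}v)$ in the symplectic case and $\xi_i=\beta(v,F^iv)$ otherwise, except that in the orthogonal case $\xi_0$ is the quadratic form. As a polynomial in $y$, the invariant $\xi_i$ has leading term $\pm xy^{zs^i}$. The product $N$ of the $Q$-orbit of $y$ is monic in $y$ of degree $zs^r$. Let $w=Fv'-x^{s-1}v'$. Taking invariants under the kernel and then under the translations gives
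$$S^Q[x^{-1}]=k[x^{\pm1},w][\xi_0].$$
The monomials
$$N^j\xi_0^{e_0}\cdots\xi_{r-1}^{e_{r-1}}\qquad(j\ge0,\ 0\le e_i<s)$$
have each degree in $\xi_0$ exactly once, with unit leading coefficient. So they form a basis of $S^Q[x^{-1}]$ over $k[x^{\pm1},w]$.

Modulo $x$, the $\xi_i$ become polynomials in $v'$. Their Jacobian is a non-zero multiple of a power of the Moore determinant $\det(v',Fv',\dots,F^{r-1}v')$. They therefore form a $p$-basis of $k(v')$, and our monomials remain independent over $k[Fv']$ modulo $x$. Hence they are a basis of $S^Q$ over $k[x,w]$.

The group $P'$ fixes these monomials and acts on $w$ as it does on $v'$. Thus $S^{Q\rtimes P'}$ is free of finite rank over $k[w]^{P'}[x,N]$, which is Cohen--Macaulay by induction.
\end{proof}

\section{The classical groups on two vectors}\label{two}

We prove Theorem \ref{twovectors} by exhibiting a stabilizer which is not CM.

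\begin{statement}{\bf The groups which preserve a form.}\end{statement}

Let $M$ be a rational totally singular plane in $V_1$, and let $K$ be the stabilizer of $M^\perp\oplus M^\perp$. The form is non-zero on $M^\perp$, so $K$ consists of isometries. In suitable coordinates $x=(x_1,x_2)^T$ on $V_1/M^\perp$ and $y=(y_1,y_2)^T$ on $M$, it acts by $y\mapsto y+Ax$ and fixes the remaining coordinates. Here $A$ runs through the alternating, symmetric or Hermitian $2\times2$ matrices over $\F_s$, in the orthogonal, symplectic and unitary cases respectively.

In the orthogonal case $K$ has no non-trivial bireflections on $V_1\oplus V_1$, so Corollary \ref{biref} applies. In the other cases use the coordinates of the first vector to define the cocycle
$$\phi(A)=A_{12}(x_2^{s-1}-x_1^{s-1}).$$
A non-trivial stabilizer in $K$ with fixed space of codimension at most $2$ has the form $\F_qA$ with $A$ of rank one. Either $A_{12}=0$, or both entries in the first row of $A$ are non-zero and $(Ax)_1$ divides $x_2^{s-1}-x_1^{s-1}$. So on $\F_qA$ the cocycle is the coboundary of an element of $y_1k[x]$. By Proposition \ref{local} it suffices to show that $\phi$ is not a coboundary on $K$.

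Suppose that $\phi=\delta g$. We may take $g\in k[x,y]$ homogeneous of degree $s-1$. It is fixed by the diagonal matrices, so it is a polynomial in $x$ and $N_i=y_i^q-x_i^{q-1}y_i$. In the symplectic case its degree forces $g\in k[x]$, and then $\delta g=0$.

In the unitary case take $A$ with zero diagonal and $A_{12}=t$. It adds $(x_2\rho,-x_1\rho)$ to $(N_1,N_2)$, where $\rho=t^qx_2^{q-1}-tx_1^{q-1}$. So $\delta g(A)$ is a polynomial in $\rho$ of degree less than $q$. Its degree in $t$ is thus a multiple of $q$ and less than $q^2$. It cannot agree on $\F_{q^2}$ with $\phi(A)$, which has degree one in $t$.

\begin{statement}{\bf The linear groups.}\end{statement}

Take the stabilizer of two copies of a rational subspace of codimension $2$. Write a pair of vectors as a $2\times2$ matrix $x$ together with an $(r-2)\times2$ matrix $y$, with one column for each vector. The stabilizer is $E\rtimes\Gamma$, where $E$ consists of the maps $y\mapsto y+tx$ with $t$ a matrix over $\F_q$, and $SL_2(q)\le\Gamma\le GL_2(q)$ acts by $x\mapsto\gamma x$. By \ref{updown}(ii) we may assume that $\Gamma=GL_2(q)$. Suppose that the invariant ring $R$ is Cohen--Macaulay.

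Put $\Delta=\det x$ and $Y=\operatorname{Spec}R/(\Delta^{q-1})$. Let $Y_a\subset Y$ be the open set on which column $a$ of $x$ is non-zero. The complement of $Y_1\cup Y_2$ has codimension $3$ in $Y$, so $H^1(Y_1\cup Y_2,\mathcal O)=0$. Thus \emph{every function on $Y_1\cap Y_2$ is the difference of a function on $Y_1$ and a function on $Y_2$}. We shall construct one which is not.

The group $E$ adds $\F_q$-multiples of $\Delta$ to $\ell_{i\nu}=x_{i2}y_{\nu1}-x_{i1}y_{\nu2}$. So $\ell_{i\nu}^q-\Delta^{q-1}\ell_{i\nu}\in S^E$. Modulo $\Delta^{q-1}$ the expressions
$$\lambda=x_{i2}^q/x_{i1}^q,\qquad\zeta_\nu=\ell_{i\nu}^q/x_{i1}^q=\lambda y_{\nu1}^q-y_{\nu2}^q$$
do not depend on $i$. They define $\Gamma$-invariant sections over $Y_1$ of the sheaf associated to $S^E/(\Delta^{q-1})\subset S/(\Delta^{q-1})$, and $\lambda$ is a unit on $Y_1\cap Y_2$. The hypothesis on $(r,q)$ lets us choose integers $0\le e_\nu<q$, for $1\le\nu\le r-2$, with sum $q+1$. Define a function on $Y_1\cap Y_2$ by
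$$g=\Tr_\Gamma\Bigl(x_{11}^{q^2-q}x_{22}^{q-1}\lambda^{-1}\prod_\nu\zeta_\nu^{e_\nu}\Bigr).$$

Fix $u_1,u_2\in k$ which span a two-dimensional $\F_q$-space $\Lambda$, and restrict to the $E$-stable subspace on which $x_{ia}=u_iw_a$. There $\Delta=0$, and $E$ acts by $y_{\nu a}\mapsto y_{\nu a}+\tau_\nu w_a$ with arbitrary $\tau_\nu\in\Lambda$. Put $\eta_\nu=w_2y_{\nu1}-w_1y_{\nu2}$. Then $g$ restricts to
$$\kappa\,w_1^{-q}w_2^{-1}\prod_\nu\eta_\nu^{qe_\nu},\qquad
\kappa=\sum_{0\ne\alpha\in\Lambda}\alpha^{q^2-q}\sum_{\beta\in\Lambda\setminus\F_q\alpha}\beta^{q-1}=\sum_{\alpha\in\Lambda}\alpha^{q^2-1}.$$
The polynomial $\psi(X)=\prod_{\alpha\in\Lambda}(X-\alpha)$ is additive and separable, so $\psi'$ is a non-zero constant. Expanding $\psi'/\psi=\sum(X-\alpha)^{-1}$ in powers of $X^{-1}$ gives $\kappa=\psi'\ne0$.

A function on $Y_a$ restricts to an element of
$$k[w,y][w_a^{-1}]^E=k[w][w_a^{-1}][\eta_\nu,N_{\nu a};\ 1\le\nu\le r-2],\qquad N_{\nu a}=w_a^{q^2}\psi(y_{\nu a}/w_a).$$
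Now $w_2^{q^2}N_{\nu1}-w_1^{q^2}N_{\nu2}$ is a monic polynomial of degree $q^2$ in $\eta_\nu$ over $k[w]$. So, for both values of $a$, this ring has a basis over $k[w][w_a^{-1}]$ consisting of the monomials in the $\eta_\nu,N_{\nu1},N_{\nu2}$ in which each $\eta_\nu$ has exponent less than $q^2$. If $g$ were a difference as above, the coefficient of $\prod\eta_\nu^{qe_\nu}$ would give
$$w_1^{-q}w_2^{-1}\in k[w][w_1^{-1}]+k[w][w_2^{-1}].$$
This is false, and Theorem \ref{twovectors} is proved.

\section{Components and bireflections}\label{components}

Let $G$ be primitive and let $L$ be a component. Write $V=V_1\otimes V_2$, where $L$ acts irreducibly on $V_1$ and trivially on $V_2$, and put $d=\dim V_2$. Let $G_1$ be the group of elements of $N_G(L)$ of the form $g\otimes1$. Modulo scalars it embeds in $\Aut L$. For a subspace $W_1$ of $V_1$ let $K(W_1)$ be the stabilizer in $G$ of $W_1\otimes V_2$. The next lemma lets us ignore the rest of $G$, and we shall use it without comment.

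\begin{lemma}\label{reduce}
If $W_1\ne0$ is fixed pointwise by some $1\ne\sigma\in L$, then $K(W_1)\le G_1$.
\end{lemma}
\begin{proof}
If $g_1\otimes g_2$ fixes $W_1\otimes V_2$ pointwise then $g_2$ is scalar. Every element of $N_G(L)$ has the form $g_1\otimes g_2$, so we need only show that each $g\in K(W_1)$ normalizes $L$. Otherwise $\sigma^g$ centralizes $L$, so it has the form $1\otimes h$. It also lies in $K(W_1)$, so it is trivial, a contradiction.
\end{proof}

If $d<\dim V_1$ then $L$ is normal in $G$, because another conjugate of $L$ would have to act on $V_2$.

\begin{lemma}\label{second}
Suppose that a CM group $G$ preserves $V=V_1\otimes k^2$, where $\dim V_1\ge3$. Then $G\cap(1\otimes GL_2(k))$ has order prime to $p$.
\end{lemma}
\begin{proof}
Suppose that $1\otimes\tau\in G$ has order $p$, and let $\ell$ be the fixed line of $\tau$. The stabilizer of $V_1\otimes\ell$ lies in $1\otimes GL_2(k)$ and is tight of codimension $\dim V_1$. This contradicts Lemma \ref{three} or Proposition \ref{even}.
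\end{proof}

If $h\in GL(V_2)$ is unipotent then an $h$-stable flag shows that
\begin{equation}\label{tensor}
c(g\otimes h)\ge c(g)\dim V_2.
\end{equation}

\begin{lemma}\label{withbiref}
Let $G$ be primitive with $n\ge11$, and let $g\in G$ be a bireflection of order $p$. Then either the conclusion of \ref{gs} holds, or $G$ preserves a decomposition $V=V_1\otimes k^2$ and the normal closure of $g$ is $M\otimes1$, with $M$ one of the non-monomial groups of \ref{kantor}.
\end{lemma}
\begin{proof}
By \ref{gs} we may assume that $G$ permutes the factors of a proper tensor decomposition. Suppose that $g$ moves a factor of dimension $r$. Then it acts as a cyclic shift on $p$ such factors, and (\ref{tensor}) gives $c(g)\ge n(1-r^{1-p})(1-1/p)\ge n/4>2$. So $g$ is a tensor product of unipotent maps. By (\ref{tensor}) there are just two factors, $V=V_1\otimes k^2$, and $g=g_1\otimes1$ with $g_1$ a transvection.

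As $\dim V_1\ge6$, the group $G$ preserves both factors. The normal closure $M\otimes1$ of $g$ acts homogeneously and $M$ contains a transvection, so $M$ is irreducible on $V_1$. It is not one of the monomial groups, since these have non-scalar characteristic abelian subgroups.
\end{proof}

\section{The invariants for groups of Lie type}

In this section $G$ is CM and $L$ is a component of Lie type in characteristic $p$. We keep the notation of \S\ref{components}. The first lemma also applies when $G=L$ is irreducible but not assumed primitive.

\begin{lemma}\label{findbiref}
If $p=2$, or if $L/Z(L)$ is as in \ref{parabolic}, then $G_1$ contains a bireflection of $V$ of order $p$.
\end{lemma}
\begin{proof}
If $p=2$, apply Proposition \ref{even} to a tight CM subgroup of $K(V_1^\sigma)$, where $\sigma\in L$ is an involution.

Otherwise take $P$ and $Q$ in $L$ as in \ref{parabolic}. Put $Z=[Q,Q]$, $W_1=V_1^Z$ and $K=K(W_1)$. Since $P$ is maximal and $V_1$ is irreducible, $P$ is the setwise stabilizer of $W_1$ in $L$. So $K$ and $P$ normalize each other, and $[K,Q]\le K\cap Q$.

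A $p$-subgroup $X$ of $K$ containing $Z$ has $V^X=V^Z$. By Lemma \ref{frattini},
\begin{equation}\label{notfrattini}
Z\not\le\Phi(X).
\end{equation}
If $(K\cap Q)Z(Q)\Phi(Q)=Q$ then $K\cap Q$ has derived group $Z$, contrary to (\ref{notfrattini}). So $K\cap Q\le Z(Q)\Phi(Q)$ by irreducibility. A $p'$-element of $K$ therefore centralizes the Frattini quotient of $Q/Z(Q)$. Hence it centralizes $Q/Z(Q)$, and so also $Z$.

Suppose that $K$ has no quotient of order $p$. Then it is generated by $p'$-elements, and $Z$ is central in $K$. Let $X$ be a Sylow $p$-subgroup of $K$. The transfer $K\to X/\Phi(X)$ sends $z\in Z$ to $z^{|K:X|}$, so it is non-trivial by (\ref{notfrattini}). This contradiction shows that $K$ has a quotient of order $p$. Now apply Corollary \ref{biref}.
\end{proof}

Next let $p$ be odd and let $L$ be a large quotient of $SL_r(q)$. Let $N$ be the natural module, with basis $x_1,\dots,x_r$, and put $N_0=\langle x_1,\dots,x_{r-1}\rangle$. Let $Q_1$ be the group of maps which fix $N_0$ and send $x_r$ to $x_r+h$, with $h\in N_0$ rational. A superscript $(i)$ denotes the $i$-th Frobenius twist.

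\begin{lemma}\label{typeA1}
Either $G_1$ contains a bireflection of order $p$ or, after possibly exchanging $N$ with its dual, $V_1=\bigotimes_{i\in I}\Sym^{a_i}(N)^{(i)}$ with $1\le a_i\le p-1$.
\end{lemma}
\begin{proof}
For $r=2$ this is Steinberg's theorem, so let $r\ge3$. Let $Z$ be the root group $x_r\mapsto x_r+tx_1$. Put $P=N_L(Z)$, $Q=O_p(P)$, $W_1=V_1^Z$ and $K=K(W_1)$. Then $Z=[Q,Q]$, and $Q/Z$ is the sum of two non-isomorphic irreducible $P$-modules $Q_1/Z$ and $Q_2/Z$. The only proper subgroups of $L$ strictly containing $P$ are the two groups $N_L(Q_i)$, and the normal closure of $Z$ in $N_L(Q_i)$ is $Q_i$.

Suppose that $K$ contains neither $Q_i$. Then $K\cap Q=Z$ and $P$ is the setwise stabilizer of $W_1$ in $L$. The proof of Lemma \ref{findbiref} now yields a bireflection.

So by duality we may assume that $Q_1\le K$. Let $\lambda_1\ge\dots\ge\lambda_r=0$ be the $q$-restricted highest weight of $V_1$. For a permutation $\mu$ of $\lambda$, a vector of weight $\mu$ is fixed by the root group $x_r\mapsto x_r+tx_i$ if and only if $\mu_i\ge\mu_r$. Since $Q_1$ fixes $V_1^Z$, the inequality $\mu_1\ge\mu_r$ implies $\mu_2\ge\mu_r$. Taking $(\mu_1,\mu_r,\mu_2)=(\lambda_1,\lambda_2,0)$ gives $\lambda_2=0$. Steinberg's theorem completes the proof.
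\end{proof}

\begin{lemma}\label{typeA2}
Let $n\ge11$ and let $V_1$ be the tensor product in Lemma \ref{typeA1}. Then there is only one factor $\Sym^a(N)$, and either $a=1$ or $r=2$.
\end{lemma}
\begin{proof}
Suppose first that $|I|\ge2$. Let $\sigma$ be the transvection $x_r\mapsto x_r+x_1$ and put $K=K(V_1^\sigma)$. Let $v=\bigotimes x_1^{a_i}$, and obtain $v_i$ from $v$ by replacing the $i$-th factor by $x_1^{a_i-1}x_r$. Then $\sigma$ fixes $V_0=\bigotimes\Sym^{a_i}(N_0)^{(i)}$ and all the differences $v_i-v_j$.

An element $g\in K$ induces an automorphism of $L$ which preserves $V_1$. So, up to a scalar, $g$ is induced by a semilinear map of $N(\F_q)$. Since $g$ fixes $V_0$, this map fixes every rational line in $N_0$. If it is linear we may scale it to be the identity on $N_0$, with $x_r\mapsto\mu x_r+h$. Then $gv_i\equiv\mu^{p^i}v_i$ modulo $V_0$, so $\mu=1$ and $g\in Q_1$.

If $r\ge3$ the map is necessarily linear. So $K$ is a non-trivial $p$-group, and by (\ref{tensor}) it has no non-trivial bireflections. This contradicts Corollary \ref{biref}.

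If $r=2$ and the field automorphism is non-trivial, then $g$ permutes the lines $kv_i$ modulo $V_0$ without fixed points. As it fixes each $v_i-v_j$, we have $|I|=2$ and the automorphism has order $2$. Thus $|K:K\cap Q_1|\le2$. By Proposition \ref{structure}(iii), a tight CM subgroup of $K$ has codimension at most $5$. But (\ref{tensor}) gives $c(\tau)\ge n/2>5$ for $1\ne\tau\in Q_1$. This contradiction shows that $|I|=1$.

Now suppose that $V_1=\Sym^a(N)$ with $a\ge2$ and $r\ge3$. Elements of $G_1$ are then induced by linear maps, up to scalars. Let $W_1$ be spanned by $\Sym^a\langle x_1,\dots,x_{r-2}\rangle$ and $x_1^{a-2}f$, where $f=x_{r-1}^2-2x_1x_r$. An element of $K(W_1)$ is induced by a linear map fixing $x_1,\dots,x_{r-2}$ and $f$. So $K(W_1)$ contains, with index at most $2$, the group of maps
$$x_{r-1}\mapsto x_{r-1}+tx_1,\qquad x_r\mapsto x_r+tx_{r-1}+\tfrac12t^2x_1\qquad(t\in\F_q).$$
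As before, one such map $\tau\ne1$ must have $c(\tau)\le5$ on $V$.

However, $\tau-1$ has rank $2(r-1)$ on $\Sym^2N$. It has rank $8$ on $\Sym^3N$ when $r=3$ and $p\ge5$. Multiplication by $x_1$ shows that the rank does not decrease with $a$. So $c(\tau)\ge6$ unless $(r,a,d)=(3,2,1)$, and then $n=6$.
\end{proof}

\begin{proposition}\label{lie}
Let $G$ be primitive and CM with $n\ge11$. If $G$ has a large component $L$ of Lie type in characteristic $p$, then (i) or (iv) of Theorem \ref{main} holds.
\end{proposition}
\begin{proof}
Suppose that $G_1$ contains a bireflection of order $p$. Its normal closure contains $L$. By Lemma \ref{withbiref}, $L$ is a classical group on $V_1$ and $d\le2$.

Otherwise Lemmas \ref{findbiref}--\ref{typeA2} show that $p$ is odd, $L$ is a quotient of $SL_r(q)$, and $V_1=\Sym^a(N)$ with $a=1$ or $r=2$. If $a=1$ then Lemma \ref{three}, applied to $K(N_0)$, gives $d\le2$ again.

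In these classical cases $d=2$ is impossible. For then $\dim V_1\ge6$, and by Lemma \ref{reduce} the groups shown not to be CM in \S\ref{two} are stabilizers in $G$. So (i) holds.

Finally let $r=2$. The group $K(kx_1^a)$ is a group $\F_q\rtimes T$ acting on $P_a^d$. Proposition \ref{affine} gives $q=p$ and the inequality in (iv). In particular $d\le2$, so $L$ is normal. Its centralizer has order prime to $p$, by Lemma \ref{second} if $d=2$, and its outer automorphism group has order $2$. So (iv) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exceptional}]
Suppose that $L$ is CM. By Lemma \ref{findbiref} it contains a bireflection of order $p$. Let $\ell$ be the rank of the ambient algebraic group. By \cite[Theorem 5.1]{gs}, $L$ is generated by $\ell+4$ conjugates of any non-central element. So $n\le2\ell+8$. By the tables of small degrees in \cite{lubeck}, and up to automorphisms, the only possibilities are ${}^2B_2(q)$ with $n=4$, $G_2(q)$ with $n=7$ (or $n=6$ if $p=2$), ${}^2G_2(q)$ with $n=7$, and ${}^3D_4(q)$ with $n=8$.

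In the Suzuki group the stabilizer of a highest weight vector is a Sylow $2$-subgroup. Its elements of order $4$ have a single Jordan block, and its involutions generate a proper subgroup. This contradicts Corollary \ref{biref}.

In the other cases use the root system $G_2$, with simple roots $\alpha$ (short) and $\beta$. For ${}^3D_4(q)$ this is the relative root system. The non-zero weights of $V$ are the short roots $\mu$, with weight vectors $v_\mu$. In $G_2(q)$ and ${}^3D_4(q)$, the lines through $v_\alpha$, $v_{\alpha+\beta}$ and $v_{2\alpha+\beta}$ are stabilized by three parabolic subgroups containing the torus. The torus acts faithfully on the span of these vectors. So the stabilizer of this span is the product of the common root groups,
$$K=U_{2\alpha+\beta}U_{3\alpha+\beta}U_{3\alpha+2\beta}.$$

Let $g\in K$ have coordinates $(t,s,s')$ with $t\ne0$. Modulo $v_{2\alpha+\beta}$, the map $g-1$ sends $v_{-\alpha}$ and $v_{-\alpha-\beta}$ to non-zero multiples of $v_{\alpha+\beta}$ and $v_\alpha$. If $n\ge7$, the image of $v_{-2\alpha-\beta}$ has a non-zero component of weight zero. If $n=6$, the images of these three vectors form the matrix
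$$\left(\begin{matrix}0&t&s\\t&0&s'\\s&s'&t^2\end{matrix}\right),$$
of determinant $t^4$. In each case $c(g)\ge3$. So the bireflections of $K$ lie in the proper subgroup $t=0$. The same holds for $K\cap{}^2G_2(q)$, since the non-trivial central elements of the Sylow $3$-subgroup have $t\ne0$. Again this contradicts Corollary \ref{biref}.
\end{proof}

\section{The invariants for alternating groups}

In this section $G$ is primitive and CM, and $L$ is a component with $L/Z(L)=A_m$, where $m\ge p$.

\begin{lemma}\label{altnatural}
If $m$ is large then $L=A_m$ and $V_1=D_m$.
\end{lemma}
\begin{proof}
Take $\sigma_0\in L$ of order $p$ and a tight CM subgroup $H$ of $K(V_1^{\sigma_0})$. Then $H$ embeds in $S_m$. Let $u$ be the number of points moved by $E$. Applying Proposition \ref{structure}(iv) to the permutation representation on these points, we get $|T|\le u$. Hence $c\le2u+1$.

By averaging, some $\sigma\in E$ moves $s\ge u/2$ points. Its class in $S_m$ has size
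$$\frac{m!}{(m-s)!\,p^{s/p}(s/p)!}\ge\frac{(m/3)^s}{m^{s/2}}.$$
The elements $(\sigma^x)^{-1}\sigma^y$, with $x,y\in A_m$, form a normal subset of $A_m$ of at least half this size. By \ref{ls}, $L$ lies in a group generated by $O(m/u)$ conjugates of $\sigma$. Since $V^L=0$, we obtain $n=O(cm/u)=O(m)$. Now apply \ref{degrees}.
\end{proof}

\begin{proposition}\label{alt}
If $m\ge13$ and $V_1=D_m$, then (ii), (iii) or (iv) of Theorem \ref{main} holds.
\end{proposition}
\begin{proof}
Here $G_1\le k^*\times S_m$. There are four cases.

\emph{Case 1: $p\nmid m$.} If $d=1$ then (ii) holds, so let $d\ge2$.

For odd $p$, let $W_1$ consist of the vectors whose first $p$ coordinates are equal. Then $K(W_1)$ is $A_p$ or $S_p$. It is tight, with $c=d(p-1)$ and with $|T|=(p-1)/2$ or $p-1$ respectively. By Proposition \ref{structure}(iii), $d=2$ and $K(W_1)=S_p$.

For $p=2$, let $W_1$ be the fixed space of $\langle(12),(34)\rangle$. Then $K(W_1)$ is a subgroup of this group containing $(12)(34)$. By Corollary \ref{biref}, $d=2$ and $(12)\in G$.

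In either case $S_m\otimes1\le G$ and $G=S_m\times C_G(L)$. Lemma \ref{second} gives (iii).

\emph{Case 2: $m=p$.} Identify the points with $\F_p$. Then $D_p=P_{p-2}/P_0$, and the fixed space of a translation is spanned by the image of $z$. Its stabilizer is a group $\F_p\rtimes T$ of affine substitutions, each multiplied by the scalar which makes it fix this vector. Differentiation identifies $D_p$ with $P_{p-3}$ as a module for this group. Proposition \ref{affine}, with $b=2$, gives $d=1$ and (iv).

\emph{Case 3: $p$ is odd and $m=ph$ with $h\ge2$.} Choose $a_1,\dots,a_h\in k$ so that the elements $b_i=a_i^p-a_i$ are linearly independent over $\F_p$. Let $v\in D_m$ be represented by a vector whose coordinates list the set $\Omega=\bigcup(a_i+\F_p)$. The elements of $k^*\times S_m$ fixing $v$ correspond to the affine maps of $k$ which preserve $\Omega$.

Such a map with multiplier $\mu\in\F_p$ induces an affine map with multiplier $\mu$ which permutes the $b_i$. By independence $\mu=\pm1$, and if $\mu=1$ the induced map is trivial. So the translations preserving $\Omega$ are just those in $\F_p$. Every affine map preserving $\Omega$ normalizes this group, and so does have its multiplier in $\F_p$. Thus $K(kv)$ has order $p$ or $2p$. It is tight of codimension at least $m-h-2>5$, contrary to Proposition \ref{structure}(iii).

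\emph{Case 4: $p=2$ and $m=2h$.} Let $z_1,\dots,z_m$ be the coordinates on $k^m$, and put $x_i=z_{2i-1}+z_{2i}$ and $y_i=z_{2i}$. The linear forms on $D_m$ are spanned by the $x_i$ and the $y_i+y_j$. The only linear relation among the $x_i$ is $\sum x_i=0$. Let $W_1$ be the subspace where all $x_i$ vanish. Then $K=K(W_1)$ lies in the group $\F_2^h$ generated by the transpositions $(2i-1\ \,2i)$, and contains its even part. An element $t$ acts by $y_i\mapsto y_i+t_ix_i$.

Consider the cocycle $t\mapsto t_1x_1$ on the first copy of $D_m$. A subgroup of $K$ with fixed space of codimension at most $2$ moves at most two of the pairs. If it fixes the $j$-th pair, then on this subgroup the cocycle is $\delta(y_1+y_j)$. By Proposition \ref{local}, the cocycle equals $\delta(\sum\alpha_iy_i)$ on $K$, with $\sum\alpha_i=0$. Evaluating on double transpositions gives $\alpha=(1,0,\dots,0)$, a contradiction.
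\end{proof}

\section{The invariants of a primitive group}

It remains to show that one of the components already considered must occur.

\begin{proposition}\label{bounded}
Let $G$ be primitive and CM, of order divisible by $p$. Suppose that $G$ has no large component of Lie type in characteristic $p$, and no large component covering $A_m$ with $m\ge p$. Then $|G:Z(G)|=O(1)$.
\end{proposition}
\begin{proof}
Take a tight CM subgroup of $G$. Every $1\ne\sigma\in E$ has $c(\sigma)=c\le2|T|+1$. The group $E$ does not centralize the generalized Fitting subgroup, so one of the following three cases occurs. In each we bound $|T|$ by Proposition \ref{structure}(iv), and then bound $n$.

\emph{Some $\sigma\in E$ acts non-trivially on the Fitting subgroup $F$.} By coprime action it is non-trivial on the Frattini quotient of a Sylow subgroup of $F/Z(G)$. So $|T|\le2\log_2n$. Some commutator $y=[\sigma,x]$ with $x\in F$ is non-scalar. It is conjugate to $\zeta y$ with $\zeta\ne1$, and so $n/2\le c(y)\le2c$. Thus $n=O(\log n)$.

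\emph{Some $\sigma\in E$ moves a component $L$.} The permutation action on the components gives $|T|\le\log_2n$. Let $x,y$ generate $L$, and put $a_g=g^\sigma g^{-1}$ for $g\in L$. Then $a_{xy}^{-1}a_xa_y=xyx^{-1}y^{-1}$ is a non-central element of $L$, and $a_x,a_y$ induce the same automorphisms of $L$ as $x^{-1},y^{-1}$. So $L$ lies in a group generated by four conjugates of $\sigma$. As $V^L=0$, we get $n\le4c=O(\log n)$.

\emph{$E$ normalizes every component, and some $\sigma\in E$ acts non-trivially on a component $L$.} Then $p$ divides $|\Aut L|$. By hypothesis $L$ either has bounded order or is of Lie type in another characteristic. So $\log|L|=O((\log n)^2)$ by \ref{degrees}.

The group $\Aut(L/Z(L))$ has a faithful representation of degree $O((\log|L|)^2)$ in a characteristic other than $p$. For Lie type, induce the adjoint representation from the group of inner-diagonal automorphisms, whose index is $O(\log|L|)$. Inducing from $N_{ET}(L)$ to $ET$ now gives $|T|=O((\log n)^5)$. The commutators $[\sigma,x]$ with $x\in L$ generate $L$, and at most $\log_2|L|$ of them suffice. Hence $n\le2c\log_2|L|=O((\log n)^7)$.

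So $n$ is bounded in every case. By \ref{degrees} and the hypothesis, every component has bounded order. The generalized Fitting subgroup therefore has bounded order modulo $Z(G)$, and so has $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be the bound in Proposition \ref{bounded}. If $G$ is CM then it has a component of one of the two kinds excluded there. Proposition \ref{lie}, Lemma \ref{altnatural} and Proposition \ref{alt} show that one of (i)--(iv) holds.

Conversely, the groups in (i) are CM by Proposition \ref{classical}. A permutation group generated by transpositions, double transpositions and $3$-cycles is CM over every field \cite{bm}. This applies to $A_m$ on $k^m$ and to $S_m$ on $k^m$ and $k^m\oplus k^m$. When $p\nmid m$ we have $k^m=D_m\oplus k$, and trivial summands only add polynomial variables to the invariant ring. In (ii), one of $A_m$ and $S_m$ is a subgroup of $G$ of index prime to $p$. So the groups in (ii) and (iii) are CM by \ref{updown}(ii).

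In (iv) the stabilizer of order $pe$ is an affine group acting on $P_{p-1-b}^d$, as we saw in the proofs of Propositions \ref{lie} and \ref{alt}. It is CM by Proposition \ref{affine}, and its index in $G$ is prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char2}]
We have just seen that the listed groups are CM. Conversely let $G$ be CM. By Proposition \ref{even} it contains a bireflection of order $2$, so Lemma \ref{withbiref} applies. If the conclusion of \ref{gs} holds, we need only note that in the alternating case $m\ge13$, so that $m$ is odd by Proposition \ref{alt}.

Otherwise $G$ preserves $V_1\otimes k^2$ and has a normal quasi-simple subgroup $L\otimes1$, irreducible on $V_1$. The image of $G$ in $PGL_2(k)$ is primitive. By Dickson's list of subgroups it is $SL_2(2^f)$ for some $f\ge2$. Since $G/LC_G(L)$ is soluble, $C_G(L)$ maps onto this simple group. Hence $G\cap(1\otimes GL_2(k))=C_G(L)$ has even order, which contradicts Lemma \ref{second}.
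\end{proof}

\end{document}
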